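# A short proof of the quantisation theorem for the queer Yangian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nazarov proved that the Yangian $\mathrm Y(\mathfrak q_N)$ quantises the enveloping algebra of a twisted polynomial current Lie superalgebra. We give a short self-contained proof. Ordered monomials in the Yangian are separated by the tensor powers of one linear map, the difference between the vector representation and the counit. The Poincaré–Birkhoff–Witt theorem for Lie superalgebras is not needed, and the commutation relations are never written out in components. The same maps also determine the centre of the Yangian.

## 1. Introduction

All our vector spaces are complex and $\mathbb Z_2$-graded. Tensor products, and the action of the symmetric group on tensor powers, follow the sign rule. Square brackets denote supercommutators. We say *parity* for the $\mathbb Z_2$-grading and keep the word *degree* for $\mathbb Z$-gradings. For a unital algebra $C$, the map $\iota_p:C\to C^{\otimes n}$ is the inclusion of the $p$-th factor. If $X\in C^{\otimes m}$, then $X_{p_1\ldots p_m}\in C^{\otimes n}$ is the copy of $X$ in the factors $p_1,\dots,p_m$.

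Let $A=\operatorname{End}\mathbb C^{N|N}$, with matrix units $E_{ij}$ for $i,j\in\{\pm1,\dots,\pm N\}$. The parity of $E_{ij}$ is $\bar\imath+\bar\jmath$, where $\bar\imath$ is $0$ for positive $i$ and $1$ for negative $i$. Let $\eta$ be the automorphism $E_{ij}\mapsto E_{-i,-j}$ of $A$, and put
$$
\mathfrak g=\{\,x(v)\in A[v]:\ \eta(x(v))=x(-v)\,\}.
$$
The component $\mathfrak g_s$ of degree $s$ in $v$ is spanned by the elements
$$
F_{ij}^{(s)}=E_{ij}\,v^s+E_{-i,-j}\,(-v)^s,
$$
subject only to $F^{(s)}_{-i,-j}=(-1)^sF^{(s)}_{ij}$. The space $\mathfrak g$ is a Lie superalgebra, and $\mathfrak g_0$ is the queer Lie superalgebra $\mathfrak q_N$. We will also use the fact that $\mathfrak g$ is a unital *associative* subalgebra of $A[v]$.

Let $P=\sum_{i,j}(-1)^{\bar\jmath}E_{ij}\otimes E_{ji}$ be the graded flip, and let $P'=(\mathrm{id}\otimes\eta)(P)$. Put
$$
r(u,v)=\frac{P}{u-v}+\frac{P'}{u+v}
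=\sum_{s\ge0}\sum_{i,j}(-1)^{\bar\jmath}\,E_{ij}\,u^{-s-1}\otimes F_{ji}^{(s)}.\tag{1.1}
$$
The co-supercommutator of $\mathfrak g$ is
$$
\varphi(x)=[\,x(v_1)\otimes1+1\otimes x(v_2),\ r(v_1,v_2)\,].\tag{1.2}
$$

The main theorem of Nazarov's paper [N1] says that the Yangian $\mathrm Y=\mathrm Y(\mathfrak q_N)$ quantises $\mathrm U(\mathfrak g)$ with the co-Poisson structure (1.2). Its substance is the isomorphism $\mathrm U(\mathfrak g)\cong\operatorname{gr}\mathrm Y$ of [N1, Theorem 2.3]. Later papers, such as [NS] and [CH], quote the isomorphism from there.

The proof in [N1] reduces the problem to showing that tensor products of evaluation representations separate the elements of $\mathrm U(\mathfrak{gl}_{N|N}[v])$. Scalar matrices make this step delicate. One sorts the factors of a monomial into three kinds, works modulo an auxiliary subspace, and lets the number of tensor factors grow. One then appeals to the Poincaré–Birkhoff–Witt (PBW) theorem for Lie superalgebras. The same reduction is used for $\mathfrak{gl}_N$ in [N2]. Another method, due to Brundan and Kleshchev [BK] for $\mathfrak{gl}_N$ and adapted by Gow [G] to $\mathfrak{gl}_{M|N}$, maps the Yangian to tensor powers of an enveloping algebra. It needs the classical PBW theorem and a proof that certain polynomials are algebraically independent.

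Our aim is a proof without any of these steps. We regard the generators of $\mathrm Y$ as a linear map $t:\mathfrak g\to\mathrm Y$. The vector representation then becomes a homomorphism $\rho:\mathrm Y\to\mathfrak g$ with $\rho\circ t=\mathrm{id}$. This identifies the commutators in $\operatorname{gr}\mathrm Y$ with no calculation of signs. Next we subtract the counit $\varepsilon$ from $\rho$. In the top degree, $(\rho-\varepsilon)^{\otimes n}$ composed with the comultiplication kills the monomials of length less than $n$ and symmetrises those of length $n$. Linear independence follows at once, and scalar matrices need no separate treatment.

Several ingredients are borrowed.

- The strategy of combining the comultiplication with a representation faithful on the Lie algebra is present in [N1]. For affine Yangians it is used in [GRW] and [VS].
- Lemma 2.3 adapts the classical computation of reduced coproducts of products of primitive elements; cf. [MM] and [B, Ch. II, §1].
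- Matushko [M] checked by direct calculation that the queer $R$-matrix obeys the associative Yang–Baxter equation, and deduced the quantum one. For this implication see also [P] and [LOZ]. Proposition 2.1 follows that route, but replaces the calculation by the averaging applied to the classical equation in [N1, Proposition 1.1]. The three-term relations in its proof are those of [FK].

None of these results is assumed below. Section 2 proves the isomorphism $\mathrm U(\mathfrak g)\cong\operatorname{gr}\mathrm Y$. Section 3 identifies the Hopf and co-Poisson structures, which completes the proof of the main theorem. Section 4 is a supplement: it recovers the description of the centre [N1, Theorem 3.4] by the same method. The double and the Drinfeld functor, also studied in [N1], are not considered here.

## 2. Basis of the Yangian

We first recall the definition from [N1]. The unital algebra $\mathrm Y$ has generators $T_{ij}^{(s)}$ of parity $\bar\imath+\bar\jmath$, where $s\ge1$. Put
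$$
T(u)=1+\sum_{s\ge1}\sum_{i,j}E_{ij}\,u^{-s}\otimes T_{ij}^{(s)},\qquad R(u,v)=1-r(u,v).
$$
The defining relations are
$$
R(u,v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R(u,v),\tag{2.1}
$$
$$
(\eta\otimes\mathrm{id})(T(u))=T(-u).\tag{2.2}
$$
In (2.1) the coefficients lie in $A\otimes A\otimes\mathrm Y$, the subscripts indicate the copy of $A$, and denominators are cleared by the factor $u^2-v^2$.

Relation (2.2) reads $T^{(s)}_{-i,-j}=(-1)^sT^{(s)}_{ij}$. Hence there is a well-defined linear map
$$
t:\mathfrak g\to\mathrm Y,\qquad F_{ji}^{(s)}\mapsto-(-1)^{\bar\jmath}\,T_{ij}^{(s+1)}.
$$
By (1.1),
$$
T(u)=1-L(u),\qquad L(u)=(\mathrm{id}\otimes t)(r).\tag{2.3}
$$
Thus the coefficient of $u^{-s-1}$ in $L(u)$ has entries in $t(\mathfrak g_s)$, and these entries span $t(\mathfrak g_s)$.

Call an element of $\mathfrak g$ *homogeneous* if it has a definite degree and parity. A *monomial* is an expression $t(x_1)\cdots t(x_m)$ with homogeneous $x_k$. Its *length* is $m\ge0$, and its *degree* is $\sum_k\deg x_k$. Let $\mathrm Y_d$ be the span of the monomials of degree at most $d$, with $\mathrm Y_{-1}=0$. Put $\operatorname{gr}\mathrm Y=\bigoplus_{d\ge0}\mathrm Y_d/\mathrm Y_{d-1}$.

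To construct the vector representation we need the Yang–Baxter equation. In $A^{\otimes3}(u_1,u_2,u_3)$ abbreviate $r_{pq}(u_p,u_q)$ to $r_{pq}$, and put $R_{pq}=1-r_{pq}$.

**Proposition 2.1.** *The element $r(u,v)^2$ equals the scalar $f(u,v)=(u-v)^{-2}+(u+v)^{-2}$. Moreover,*
$$
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0,\tag{2.4}
$$
$$
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.\tag{2.5}
$$

*Proof.* We have $P^2=1$, hence $P'^{\,2}=1$. Since $(\eta\otimes\eta)(P)=-P$, we also have $PP'P=(\eta\otimes\mathrm{id})(P)=-P'$. So $P$ and $P'$ anticommute, and $r^2=f$.

Put $\kappa_{pq}=P_{pq}/(u_p-u_q)$. The equalities $P_{12}P_{23}=P_{23}P_{31}=P_{31}P_{12}$ give
$$
\kappa_{12}\kappa_{23}+\kappa_{23}\kappa_{31}+\kappa_{31}\kappa_{12}=0.\tag{2.6}
$$
Let $\sigma_p$ be the involutive automorphism that applies $\eta$ to the $p$-th factor and changes the sign of $u_p$. Then $\sigma_p\sigma_q$ fixes $\kappa_{pq}$, so
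$$
r_{pq}=(1+\sigma_q)\kappa_{pq}=(1+\sigma_p)\kappa_{pq}=-r_{qp}.
$$
It follows that $(1+\sigma_1)(1+\sigma_2)(1+\sigma_3)$ takes $\kappa_{12}\kappa_{23}$ to $2r_{12}r_{23}$, and similarly for the other terms of (2.6). With $a=r_{12}$, $b=r_{23}$, $c=r_{31}$ we obtain
$$
ab+bc+ca=0,\qquad ba+cb+ac=0,
$$
where the second relation is the first with the labels $1$ and $3$ exchanged. Their difference is (2.4). Consequently the two sides of (2.5) differ by
$$
acb-bca=-(ba+cb)\,b+b\,(ab+bc)=b^2c-c\,b^2,
$$
which vanishes because $b^2$ is a scalar. $\square$

By (2.5) and the equality $\sigma_1r_{12}=r_{12}$, the substitution $T(u)\mapsto R(u,v)$ respects (2.1) and (2.2). In view of (2.3), it defines a homomorphism of associative algebras
$$
\rho:\mathrm Y\to\mathfrak g,\qquad \rho(t(x))=x.
$$

**Proposition 2.2.** *For homogeneous $x\in\mathfrak g_s$ and $y\in\mathfrak g_{s'}$, the difference $[t(x),t(y)]-t([x,y])$ is a linear combination of monomials of length $2$ and degree $s+s'-1$.*

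*Proof.* Work with Laurent series in $u^{-1}$ whose coefficients are Laurent series in $v^{-1}$. There $u^2-v^2$ is invertible, and (2.1) becomes
$$
[L_1(u),L_2(v)]=[L_1(u)+L_2(v),\,r]+r\,L_1(u)L_2(v)-L_2(v)L_1(u)\,r.
$$
Each term of the expansion (1.1) of $r$ has total degree $-1$ in $u,v$. Taking the coefficients of $u^{-s-1}v^{-s'-1}$, we therefore get
$$
[t(x),t(y)]=t(z)+Q,
$$
where $z\in\mathfrak g_{s+s'}$ and $Q$ is a combination of monomials of length $2$ and degree $s+s'-1$. Applying $\rho$ gives $[x,y]=z+\rho(Q)$. The components of degree $s+s'$ show that $z=[x,y]$. $\square$

Hence there is a surjective homomorphism of graded algebras
$$
\mathrm U(\mathfrak g)\to\operatorname{gr}\mathrm Y,\qquad x\mapsto t(x)+\mathrm Y_{s-1}\quad(x\in\mathfrak g_s).\tag{2.7}
$$

Let $T_{[p]}(u)=1-L_{[p]}(u)$ be the copy of $T(u)$ in $A\otimes\mathrm Y^{\otimes n}[[u^{-1}]]$ with entries in the $p$-th factor $\mathrm Y$. Even elements in disjoint tensor factors commute, so a product of these copies again satisfies (2.1) and (2.2). This gives homomorphisms
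$$
\Delta_n:\mathrm Y\to\mathrm Y^{\otimes n},\qquad T(u)\mapsto T_{[1]}(u)\cdots T_{[n]}(u)\qquad(n\ge0).\tag{2.8}
$$
Here $\Delta=\Delta_2$ is the comultiplication and $\varepsilon=\Delta_0$ is the counit. View $\varepsilon$ as taking values in $\mathbb C\cdot1\subset\mathfrak g$, and define linear maps
$$
D_n=(\rho-\varepsilon)^{\otimes n}\circ\Delta_n:\ \mathrm Y\to\mathfrak g^{\otimes n}.
$$
In particular, $D_0=\varepsilon$. We grade $\mathfrak g^{\otimes n}\subset A^{\otimes n}[v_1,\dots,v_n]$ by total degree, and write
$$
\operatorname{Sym}(x_1,\dots,x_n)=\sum_{w\in S_n}w\,(x_1\otimes\cdots\otimes x_n).
$$

**Lemma 2.3.** *Let $X=t(x_1)\cdots t(x_m)$ be a monomial of degree $d$. Then $D_n(X)$ has no components of degree greater than $d$. Its component of degree $d$ is zero if $m<n$, and equals $\operatorname{Sym}(x_1,\dots,x_n)$ if $m=n$.*

*Proof.* In (2.8), a product of $k$ of the series $L_{[p]}(u)$ contributes terms of total degree $s+1-k$ to the coefficient of $u^{-s-1}$. Therefore
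$$
\Delta_n(X)=\Big(\sum_{p=1}^n\iota_p(t(x_1))\Big)\cdots\Big(\sum_{p=1}^n\iota_p(t(x_m))\Big)+\cdots,\tag{2.9}
$$
where the omitted terms are tensor products of monomials of total degree less than $d$.

The map $\rho-\varepsilon$ kills the empty monomial $1$. It sends any other monomial $t(y_1)\cdots t(y_k)$ to $y_1\cdots y_k$, which lies in the component of $\mathfrak g$ of the same degree. This gives the bound on degrees, and shows that only the displayed product in (2.9) contributes in degree $d$.

The terms of that product correspond to the maps $\{1,\dots,m\}\to\{1,\dots,n\}$. If a map is not onto, its term has $1$ in some tensor factor and is killed by $(\rho-\varepsilon)^{\otimes n}$. For $m<n$ no map is onto. For $m=n$ the surviving maps are the permutations, and their terms add up to $\operatorname{Sym}(x_1,\dots,x_n)$. $\square$

Fix any totally ordered basis $B$ of $\mathfrak g$ consisting of homogeneous elements. Let $I=(x_1,\dots,x_m)$ range over the finite non-decreasing sequences in $B$ in which no odd element is repeated. The products $t_I=t(x_1)\cdots t(x_m)$ are the *ordered monomials*.

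**Theorem 2.4.** *The map (2.7) is an isomorphism. The ordered monomials of degree at most $d$ form a basis of $\mathrm Y_d$.*

*Proof.* The tensors $\operatorname{Sym}(I)$ with $I$ of a given length $n$ are linearly independent. Indeed, for $I=(x_1,\dots,x_n)$ the basis tensor $x_1\otimes\cdots\otimes x_n$ occurs in no $\operatorname{Sym}(J)$ with $J\ne I$. It occurs in $\operatorname{Sym}(I)$ with a positive coefficient, since only even elements are repeated.

Take a finite sum $X=\sum_Ic_It_I$ in which some $c_I$ is non-zero. Let $d$ be the largest degree of a monomial occurring in it. Let $n$ be the largest length among those of degree $d$. By Lemma 2.3, the component of degree $d$ in $D_n(X)$ is
$$
W=\sum_{I\text{ of degree }d\text{ and length }n}c_I\operatorname{Sym}(I)\ \ne\ 0.\tag{2.10}
$$
By the same lemma, elements of $D_n(\mathrm Y_{d-1})$ have no component of degree $d$. So $X\notin\mathrm Y_{d-1}$. Thus the classes of the $t_I$ in $\operatorname{gr}\mathrm Y$ are linearly independent.

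The corresponding ordered products span $\mathrm U(\mathfrak g)$: modulo shorter products one can interchange adjacent factors up to sign, and $x^2=\frac12[x,x]$ for odd $x$. Hence the surjection (2.7) takes a spanning family to a linearly independent one. Both assertions follow. $\square$

In degree zero the theorem gives the embedding $\mathrm U(\mathfrak q_N)\cong\mathrm Y_0\subset\mathrm Y$. It also settles the case of the other filtration considered in [N1].

**Corollary 2.5.** *Filter $\mathrm Y$ by giving $T_{ij}^{(s)}$ the weight $s$. The associated graded algebra is free supercommutative on the classes of the $T_{ij}^{(s)}$ with $i>0$.*

*Proof.* The weight of a monomial is its degree plus its length. By Proposition 2.2 a supercommutator of generators has smaller weight than their product, so the graded algebra is supercommutative. Each term of the filtration is thus spanned by the ordered monomials of at most that weight. They are independent by Theorem 2.4. $\square$

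## 3. Classical limit of the Yangian

Relation (2.1) implies
$$
R(u,v)\,T_2(v)^{-1}T_1(u)^{-1}=T_1(u)^{-1}T_2(v)^{-1}R(u,v),
$$
and $T(u)^{-1}$ satisfies (2.2). So $S:T(u)\mapsto T(u)^{-1}$ defines an antihomomorphism of $\mathrm Y$. By (2.8) it is an antipode, and $\mathrm Y$ is a Hopf superalgebra.

Following [N1], let $\mathrm Y(\mathfrak q_N,h)$ be the $\mathbb C[[h]]$-subalgebra of $\mathbb C[[h]]\otimes\mathrm Y$ generated by the elements $t_h(x)=h^st(x)$ with $x\in\mathfrak g_s$. We denote it by $\mathcal Y$ for short. Let $\Delta^{\circ}$ be the opposite comultiplication. The co-Poisson bracket on $\mathrm U(\mathfrak g)$ is the extension of (1.2) by the rule
$$
\varphi(XX')=\varphi(X)\Delta(X')+\Delta(X)\varphi(X').\tag{3.1}
$$

**Theorem 3.1.** *The algebra $\mathcal Y$ is a Hopf superalgebra over $\mathbb C[[h]]$, free as a $\mathbb C[[h]]$-module. The assignment $t_h(x)\mapsto x$, $h\mapsto0$ defines a map $\psi:\mathcal Y\to\mathrm U(\mathfrak g)$ which induces an isomorphism of Hopf superalgebras $\mathcal Y/h\mathcal Y\cong\mathrm U(\mathfrak g)$. For every $X\in\mathcal Y$,*
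$$
(\psi\otimes\psi)\big(h^{-1}(\Delta(X)-\Delta^\circ(X))\big)=\varphi(\psi(X)).\tag{3.2}
$$

*Proof.* We have $\mathcal Y=\sum_dh^d\,\mathbb C[[h]]\otimes\mathrm Y_d$. By Theorem 2.4, the elements $h^{\deg t_I}\,t_I$ form a basis of $\mathcal Y$ over $\mathbb C[[h]]$. Sending the class of $X\in\mathrm Y_d$ to the class of $h^dX$ defines a homomorphism $\operatorname{gr}\mathrm Y\to\mathcal Y/h\mathcal Y$ that takes a basis to a basis. Together with (2.7), this gives the stated isomorphism of algebras.

Put $H(u)=(\mathrm{id}\otimes t_h)(r)$, so that $T(u/h)=1-hH(u)$. Then
$$
\Delta:H\mapsto H_{[1]}+H_{[2]}-h\,H_{[1]}H_{[2]},\qquad
\varepsilon:H\mapsto0,\qquad S:H\mapsto-H(1-hH)^{-1}.
$$
So the Hopf structure restricts to $\mathcal Y$. Modulo $h$ it becomes the standard one on $\mathrm U(\mathfrak g)$. In particular, $\Delta\equiv\Delta^\circ$ modulo $h$.

It follows that the left side of (3.2) obeys the same product rule (3.1) as the right side. It suffices to compare the two sides on the entries of $H(u)$. The map $h^{-1}(\Delta-\Delta^\circ)$ sends $H$ to $-[H_{[1]},H_{[2]}]$. Applying $\psi\otimes\psi$ and then using (2.4), we get
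$$
-[r_{12},r_{13}]=[r_{12}+r_{13},\,r_{23}]=(\mathrm{id}\otimes\varphi)(r)
$$
in $A\otimes\mathfrak g\otimes\mathfrak g\,[[u^{-1}]]$. Since $(\mathrm{id}\otimes\psi)(H)=r$, this is (3.2). $\square$

The same proof works over $\mathbb C[h]$. The basis $h^{\deg t_I}\,t_I$ then shows that specialising $h$ to any non-zero number gives the Hopf superalgebra $\mathrm Y$. The main theorem is now proved.

## 4. Centre of the Yangian

For $n\ge0$ consider the homomorphism
$$
\rho_n=\rho^{\otimes n}\circ\Delta_n:\ \mathrm Y\to\mathfrak g^{\otimes n},\qquad T(u)\mapsto R_{01}(u,v_1)\cdots R_{0n}(u,v_n).
$$
Here the matrix factor of $T(u)$ has the label $0$. By (2.9), elements of $\rho_n(\mathrm Y_d)$ have degree at most $d$, and for homogeneous $x$
$$
\rho_n(t(x))=\iota_1(x)+\dots+\iota_n(x)+\text{terms of lower degree}.\tag{4.1}
$$
The bound on degrees has a converse.

**Lemma 4.1.** *Let $d\ge-1$. If no $\rho_n(X)$ has a component of degree greater than $d$, then $X\in\mathrm Y_d$. In particular, the kernels of the $\rho_n$ have zero intersection.*

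*Proof.* Expanding $(\rho-\varepsilon)^{\otimes n}$ and using (2.8), we get
$$
D_n(X)=\sum_{k=0}^n(-1)^{n-k}\sum_{p_1<\dots<p_k}\rho_k(X)_{p_1\ldots p_k}.\tag{4.2}
$$
If $X\notin\mathrm Y_d$, then by (2.10) some $D_n(X)$ has a non-zero component of degree greater than $d$. Hence so does some $\rho_k(X)$. $\square$

Let $\operatorname{str}:E_{ij}\mapsto(-1)^{\bar\imath}\delta_{ij}$ be the supertrace. Let $T_{ij}(u)$ and $\widetilde T_{ij}(u)$ be the entries of $T(u)$ and $T(u)^{-1}$. The series $Z(u)$ of [N1, Section 3] can be defined by
$$
Z(u)=\sum_iT_{i1}(u)\,\widetilde T_{1i}(u)=(\operatorname{str}\otimes\mathrm{id})\big(T(u)\,(E_{11}\otimes1)\,T(u)^{-1}\big).
$$

**Proposition 4.2.** *We have $\rho_n(Z(u))=\prod_{p=1}^n\big(1-f(u,v_p)\big)^{-1}$.*

*Proof.* By Proposition 2.1, $R^{-1}=(1+r)/(1-f)$. We claim that for every $M\in A$
$$
(\operatorname{str}\otimes\mathrm{id})\big((1-r)(M\otimes1)(1+r)\big)=\operatorname{str}M.\tag{4.3}
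$$
The terms linear in $r$ cancel, because the supertrace vanishes on supercommutators. For the quadratic term, use
$$
P(M\otimes1)=(1\otimes M)P,\qquad P'(M\otimes1)=(1\otimes\eta(M))P'.
$$
These show that $r(M\otimes1)r$ is a combination of elements $1\otimes M'$ and $(1\otimes M')PP'$ with $M'\in A$. Both kinds are killed by $\operatorname{str}\otimes\mathrm{id}$, since $\operatorname{str}1=0$ and $PP'=\sum_{i,j}\pm E_{i,-i}\otimes E_{j,-j}$. This proves (4.3).

By linearity, (4.3) remains true when $M$ has entries in further tensor factors. So in the supertrace over the factor $0$ of
$$
R_{01}\cdots R_{0n}\,(E_{11}\otimes1)\,R_{0n}^{-1}\cdots R_{01}^{-1}
$$
we may remove the conjugations by $R_{01},\dots,R_{0n}$ in turn. The $p$-th removal contributes the factor $(1-f(u,v_p))^{-1}$, and $\operatorname{str}E_{11}=1$. $\square$

The images $\rho_n(Z(u))$ are scalar and even in $u$. By Lemma 4.1, the coefficients of $Z(u)$ are therefore central, and
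$$
Z(u)=1+Z^{(2)}u^{-2}+Z^{(4)}u^{-4}+\cdots.
$$
Since $f(u,v)=\sum_{k\ge0}(4k+2)\,v^{2k}u^{-2k-2}$, the polynomial $\rho_n(Z^{(2k+2)})$ equals $(4k+2)\sum_pv_p^{2k}$ plus terms of lower degree. Comparing with (4.1) and using Lemma 4.1 again, we obtain
$$
z_k:=\frac{Z^{(2k+2)}}{4k+2}\ \equiv\ t(v^{2k})\pmod{\mathrm Y_{2k-1}}.\tag{4.4}
$$
This leading term differs in sign from the one printed in [N1, Proposition 3.5]. The sign has no effect on the next statement.

**Theorem 4.3.** *The centre of the superalgebra $\mathrm Y$ is the polynomial algebra on $Z^{(2)},Z^{(4)},\dots$*

*Proof.* Choose the basis $B$ to contain the scalar matrices $1,v^2,v^4,\dots$ Algebraic independence of the $z_k$ then follows from (4.4) and Theorem 2.4.

Let $X=\sum_Ic_It_I$ be a non-zero central element, and define $d$, $n$ and $W$ as in (2.10). By (4.1), the component of degree $d$ in each $\rho_k(X)$ supercommutes with $\iota_1(x)+\dots+\iota_k(x)$ for all $x\in\mathfrak g$. By (4.2), $W$ supercommutes with $\iota_1(x)+\dots+\iota_n(x)$. Replacing $x$ by $v^{2l}x$ gives
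$$
\sum_{p=1}^nv_p^{2l}\,[\iota_p(x),W]=0\qquad(l=0,\dots,n-1).
$$
The Vandermonde determinant in $v_1^2,\dots,v_n^2$ is non-zero, so $[\iota_p(x),W]=0$ for all $p$ and $x$.

Since $2vE_{ij}=vF_{ij}^{(0)}+F_{ij}^{(1)}$, the element $W$ supercommutes with the whole matrix algebra $A^{\otimes n}$. It is therefore a scalar polynomial in $v_1,\dots,v_n$. It is symmetric by (2.10), and even in each variable because it lies in $\mathfrak g^{\otimes n}$. Hence $W$ is a combination of the tensors $\operatorname{Sym}(v^{2k_1},\dots,v^{2k_n})$.

As the tensors $\operatorname{Sym}(I)$ are independent, every term of $X$ of degree $d$ and length $n$ has the form $c_I\,t(v^{2k_1})\cdots t(v^{2k_n})$. Subtract from $X$ the corresponding central elements $c_I\,z_{k_1}\cdots z_{k_n}$. By (4.4), the result is either zero or has a lexicographically smaller pair $(d,n)$. Induction on this pair completes the proof. $\square$

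## References

[B] N. Bourbaki, *Groupes et algèbres de Lie, Chapitres 2 et 3*, Hermann, Paris, 1972.

[BK] J. Brundan and A. Kleshchev, *Parabolic presentations of the Yangian $Y(\mathfrak{gl}_n)$*, Commun. Math. Phys. **254** (2005), 191–220.

[CH] H. Chang and R. Hou, *The $p$-center of the modular queer Yangian $\mathrm Y(\mathfrak q_1)$*, arXiv:2612.10958.

[FK] S. Fomin and A. N. Kirillov, *Quadratic algebras, Dunkl elements, and Schubert calculus*, Progr. Math. **172** (1999), 147–182.

[G] L. Gow, *Gauss decomposition of the Yangian $Y(\mathfrak{gl}_{m|n})$*, Commun. Math. Phys. **276** (2007), 799–825.

[GRW] N. Guay, V. Regelskis and C. Wendlandt, *Vertex representations for Yangians of Kac–Moody algebras*, J. Éc. polytech. Math. **6** (2019), 665–706.

[LOZ] A. Levin, M. Olshanetsky and A. Zotov, *Odd supersymmetrization of elliptic $R$-matrices*, arXiv:1910.05712, Section 3.4.

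[M] M. Matushko, *A solution of the associative Yang–Baxter equation related to the queer Lie superalgebra*, arXiv:2412.19214.

[MM] J. Milnor and J. Moore, *On the structure of Hopf algebras*, Ann. of Math. **81** (1965), 211–264.

[N1] M. Nazarov, *Yangian of the queer Lie superalgebra*, Commun. Math. Phys. **208** (1999), 195–223. We refer to the version arXiv:math/9902146.

[N2] M. Nazarov, *Double Yangian and the universal $R$-matrix*, arXiv:1904.02517.

[NS] M. Nazarov and A. Sergeev, *Centralizer construction of the Yangian of the queer Lie superalgebra*, in Studies in Lie Theory, Progr. Math. **243** (2006); arXiv:math/0404086.

[P] A. Polishchuk, *Classical Yang–Baxter equation and the $A_\infty$-constraint*, Adv. Math. **168** (2002), 56–95.

[VS] V. Volkov and V. Stukopin, *PBW theorem for affine super Yangian*, arXiv:2610.38952.
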